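# A short proof of the simultaneous recovery of sources and nonlinearity for a semilinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Liu and Liu proved that the input-output map of a semilinear wave equation determines both an analytic time-dependent nonlinearity and the unknown initial data. We give a short proof of their theorem, under slightly weaker hypotheses. The equation is linearized once and probed with truncated plane waves. No observability inequality, Runge approximation, ray transform or higher order linearization is needed.

## 1. Introduction

Inverse problems for nonlinear equations are usually treated by differentiating the measurements with respect to the input. Isakov [6] used the first derivative to reduce a semilinear parabolic problem to a linear one. For $\Delta u+a(x,u)=0$, Johansson, Nurminen and Salo [7] showed in this way that a general nonlinearity is determined near a given solution, up to the gauge observed by Sun [20]. The corresponding gauge for parabolic equations, and conditions which remove it, were studied in [10].

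For hyperbolic equations, much of the recent work rests on the higher order linearization of Kurylev, Lassas and Uhlmann [12]; see for instance [1, 14]. The first linearization is used in [4, 9], for other data or other classes of nonlinearities. Uniqueness for a time-dependent potential in the linear wave equation goes back to Stefanov [19], Ramm and Sjöstrand [18], and Isakov [5].

The problem considered here has two kinds of unknowns, the nonlinearity and the initial data. Their simultaneous recovery from active measurements is the main theorem of Lin, Liu and Liu [15, Theorem 2.2]. Their proof derives a Runge approximation theorem from an observability inequality for wave equations with potentials. It combines this with geometrical optics solutions and a uniqueness argument from [11], and identifies the Taylor coefficients of the nonlinearity by induction on the order of linearization. A second use of observability gives the initial data. This strategy has since been applied to equations with internal sources [16] and adapted to plate equations [3].

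Our proof consists of three observations.

1. The nonlinearity vanishes long enough for a plane front to cross the domain. Hence explicit boundary inputs produce linearized waves close to $e^{i(|\xi|t-\xi\cdot x)}$. Testing them against exact exponentials gives the Fourier transform of the linearized potential on an open cone.
2. The difference $w$ of two solutions with the same measurements is therefore independent of the input. Since exponentials have modulus one, the same waves show that the solutions themselves do depend on the input, almost everywhere on the support of the nonlinearity.
3. By analyticity, $w$ then solves one of the two semilinear equations. Its boundary and final data vanish, so $w=0$. This identifies the initial data and the nonlinearity together.

The closest earlier argument is the elliptic one in [7]. From it we take the plan of linearizing at every small input and showing that $w$ does not depend on the input. That argument also calls on the density of products of solutions and on Runge approximation; here the elementary Lemma 4.1 takes the place of both. Removing the gauge through a known value of the nonlinearity has a parabolic precedent in [10]. Analytic continuation from spacelike frequencies is the classical idea of [18, 19], and estimating a remainder by integration in time is a standard device in geometrical optics (cf. [17]). Truncated free waves are also used in [14]. The only result on wave equations that we quote is the textbook regularity theorem for $\partial_t^2-\Delta$.

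Section 2 states the theorem, Section 3 treats the forward problem, and Section 4 proves the uniqueness.

## 2. Statement of main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. Fix an integer $m$ and times $t_1,t_2,T$ with

$$
m>\frac n2+1,\qquad \operatorname{diam}\Omega<t_1<t_2<T. \tag{2.1}
$$

We write

$$
Q=\Omega\times(0,T),\quad \Sigma=\Gamma\times(0,T),\quad D=\Omega\times(t_1,t_2),\quad \Box=\partial_t^2-\Delta .
$$

Functions are real-valued unless stated otherwise. Consider

$$
\begin{cases}
\Box u+f(x,t,u)=0&\text{in }Q,\\
u=h&\text{on }\Sigma,\\
u(\cdot,0)=\varphi,\quad u_t(\cdot,0)=\psi&\text{in }\Omega.
\end{cases}\tag{2.2}
$$

The spaces of solutions and inputs are those of [15]:

$$
E^k=\bigcap_{l=0}^kC^l([0,T];H^{k-l}(\Omega)),\qquad
\|u\|_{E^k}=\sup_{0\le t\le T}\sum_{l=0}^k\|\partial_t^lu(\cdot,t)\|_{H^{k-l}(\Omega)},
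$$

$$
\mathcal N_{m+1}=\big\{h\in H^{m+1}(\Sigma):\ h\in H_0^{m+1-k}(0,T;H^k(\Gamma)),\ 0\le k\le m\big\},
$$

$$
E_\delta=\big\{h\in\mathcal N_{m+1}:\ \|h\|_{H^{m+1}(\Sigma)}<\delta/2\big\}.
$$

**Definition 2.1 (Admissible coefficients).** A function $f:Q\times\mathbb R\to\mathbb R$ is *admissible* if

1. $s\mapsto f(\cdot,\cdot,s)$ is real analytic from $\mathbb R$ to $E^{m+1}$, and $f(\cdot,\cdot,0)=0$;
2. $\operatorname{supp}f(\cdot,\cdot,s)\subseteq\overline D$ for every $s\in\mathbb R$.

The input-output map of (2.2) is

$$
\Lambda_{\varphi,\psi,f}(h)=\big(\partial_\nu u|_\Sigma,\ u(\cdot,T),\ u_t(\cdot,T)\big).
$$

- **Inverse problem.** Does the restriction of $\Lambda_{\varphi,\psi,f}$ to $E_\delta$ determine $(\varphi,\psi,f)$?

**Theorem 2.2 (Simultaneous recovery).** *Assume (2.1), and let $f_1,f_2$ be admissible. For every sufficiently small $\delta>0$ the following holds. Let*

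$$
(\varphi_j,\psi_j)\in H_0^{m+1}(\Omega)\times H_0^m(\Omega),\qquad
\|(\varphi_j,\psi_j)\|_{H^{m+1}\times H^m}<\delta/2,\qquad j=1,2.
$$

*Then, for each $h\in E_\delta$, problem (2.2) with $(\varphi,\psi,f)=(\varphi_j,\psi_j,f_j)$ has a unique solution $u_j^h\in E^{m+1}$. If*

$$
\Lambda_{\varphi_1,\psi_1,f_1}(h)=\Lambda_{\varphi_2,\psi_2,f_2}(h)\quad\text{for all }h\in E_\delta, \tag{2.3}
$$

*then $\varphi_1=\varphi_2$ and $\psi_1=\psi_2$ in $\Omega$, and $f_1=f_2$ in $Q\times\mathbb R$.*

**Remark 2.3.** In [15, Theorem 2.2] it is assumed that $m>n+1$ and $t_1>T^*=2\max_{x\in\overline\Omega}|x-x_0|$ for some $x_0\notin\overline\Omega$. Since $T^*\ge\operatorname{diam}\Omega$, these assumptions imply (2.1), so that theorem is contained in Theorem 2.2. The stability estimate for a known nonlinearity [15, Theorem 2.1] is a separate result, which we neither use nor reprove.

For linear equations no smallness is needed, as in [15].

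**Corollary 2.4 (Linear equations).** *Assume (2.1), and let $f_j(x,t,s)=q_j(x,t)s$ with $q_j\in E^{m+1}$ supported in $\overline D$. Let $(\varphi_j,\psi_j)\in H_0^{m+1}(\Omega)\times H_0^m(\Omega)$ be arbitrary. If (2.3) holds for some $\delta>0$, then $(\varphi_1,\psi_1,q_1)=(\varphi_2,\psi_2,q_2)$.*

## 3. Well-posedness of the forward problem

We use three standard properties of the energy spaces, valid for $m>n/2+1$.

- The embeddings $E^{m+1}\subset C^2(\overline Q)$ and $E^m\subset C(\overline Q)$ are continuous, by Sobolev's theorem.
- The embedding $E^{m+1}\subset E^m$ is compact, by the theorems of Rellich and Arzelà–Ascoli.
- One has $\|uv\|_{E^m}\le C\|u\|_{E^m}\|v\|_{E^m}$; see [2] or [14, Section 2].

By the first property, if $f$ is admissible, then $f$ and $\partial_sf$ belong to $C^1(\overline Q\times\mathbb R)$, and $f(x,t,\cdot)$ is real analytic for each $(x,t)$.

The following is the classical regularity theorem [13], [8, Theorem 2.45], in the form recorded in [14, Corollary 1].

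**Lemma 3.1.** *Let $F\in E^m$, $h\in H^{m+1}(\Sigma)$ and $(\varphi,\psi)\in H^{m+1}(\Omega)\times H^m(\Omega)$. Put $p_0=\varphi$, $p_1=\psi$ and $p_{k+2}=\Delta p_k+\partial_t^kF(\cdot,0)$. Assume that $\partial_t^kh(\cdot,0)=p_k|_\Gamma$ for $0\le k\le m$. Then the equation $\Box u=F$ has a unique solution $u\in E^{m+1}$ with boundary value $h$ and initial data $(\varphi,\psi)$, and*

$$
\|u\|_{E^{m+1}}\le C\big(\|F\|_{E^m}+\|h\|_{H^{m+1}(\Sigma)}+\|(\varphi,\psi)\|_{H^{m+1}\times H^m}\big).
$$

Both sides of each compatibility condition vanish when $(h,\varphi,\psi)\in X$ and $F\in Y$, where

$$
X=\mathcal N_{m+1}\times H_0^{m+1}(\Omega)\times H_0^m(\Omega),\qquad
Y=\{F\in E^m:\ F=0\text{ for }t\le t_1\}.
$$

For such data we write $u=L(h,\varphi,\psi)+GF$, with bounded linear operators $L:X\to E^{m+1}$ and $G:Y\to E^{m+1}$.

Next we prove an energy estimate, which will give both uniqueness of solutions and the decay of a remainder. Here $\|\cdot\|$ is the norm of $L^2(\Omega)$.

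**Lemma 3.2.** *Let $0<T'\le T$ and $q\in C(\overline Q)$. Suppose that $r\in C^2(\overline\Omega\times[0,T'];\mathbb C)$ solves $\Box r+qr=F$, with $r=0$ on $\Gamma\times[0,T']$ and $r=r_t=0$ at $t=0$. Then*

$$
\sup_{0\le t\le T'}\|r(\cdot,t)\|\le CA,\qquad
A=\sup_{0\le t\le T'}\Big\|\int_0^tF(\cdot,t')\,dt'\Big\|,
$$

*where $C$ depends only on $T$ and $\|q\|_\infty$. In particular, $r=0$ if $F=0$.*

*Proof.* Let $R=\int_0^tr\,dt'$, so that $\Box R=\int_0^t(F-qr)\,dt'$. Put $\mathcal E(t)=\|r\|^2+\|\nabla R\|^2$. Since $R_t=r$ vanishes on $\Gamma$,

$$
\mathcal E'(t)=2\operatorname{Re}\int_\Omega(\Box R)\,\overline r\,dx
\le\mathcal E(t)+\|\Box R\|^2
\le\mathcal E(t)+2A^2+2T\|q\|_\infty^2\int_0^t\mathcal E\,dt'.
$$

As $\mathcal E(0)=0$, we obtain

$$
\mathcal E(t)\le2TA^2+\big(1+2T^2\|q\|_\infty^2\big)\int_0^t\mathcal E\,dt'.
$$

Gronwall's inequality finishes the proof. ∎

**Proposition 3.3 (Local well-posedness).** *Let $f$ be admissible.*

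*(a) Two solutions $u,\tilde u\in C^2(\overline Q)$ of $\Box u+f(x,t,u)=0$ coincide if they agree on $\Sigma$ and have the same Cauchy data either at $t=0$ or at $t=T$.*

*(b) For $(h,\varphi,\psi)$ near $0$ in $X$, problem (2.2) has a unique solution $u\in E^{m+1}$, and the map $(h,\varphi,\psi)\mapsto u$ is of class $C^1$.*

*Proof.* (a) The difference $r=u-\tilde u$ solves $\Box r+qr=0$, where $q=\int_0^1\partial_sf(x,t,\tilde u+\lambda r)\,d\lambda$ is continuous on $\overline Q$. Apply Lemma 3.2, after replacing $t$ by $T-t$ in the second case.

(b) Near $s=0$ we have $f=\sum_{k\ge1}a_ks^k$, with $a_k\in Y$ and $\|a_k\|_{E^m}\le C\rho^{-k}$ for some $\rho>0$. By the product estimate,

$$
N(u)=f(\cdot,\cdot,u)=\sum_{k\ge1}a_ku^k
$$

is a smooth map from a neighborhood of $0$ in $E^m$ into $Y$. For small $u\in E^{m+1}$, problem (2.2) is equivalent to

$$
\Phi(u):=u+GN(u)=L(h,\varphi,\psi).
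$$

We have $\Phi(0)=0$ and $\Phi'(0)v=v+G(a_1v)$. The operator $v\mapsto G(a_1v)$ is compact on $E^{m+1}$, since it factors through the embedding into $E^m$. If $\Phi'(0)v=0$, then $\Box v+a_1v=0$ with zero initial and boundary data, so $v=0$ by Lemma 3.2.

Thus $\Phi'(0)$ is invertible by the Fredholm alternative. The inverse function theorem gives the $C^1$ solution map $\Phi^{-1}\circ L$. Uniqueness follows from (a). ∎

## 4. Recovery of the initial data and the nonlinearity

For $\xi\in\mathbb R^n$, let

$$
e_\xi(x,t)=e^{i(|\xi|t-\xi\cdot x)}.
$$

Then $\Box e_\xi=0$ and $|e_\xi|=1$. We first show that these waves can be produced in $D$ from zero initial data, up to a small error.

**Lemma 4.1 (Plane waves).** *For each $\xi\ne0$ there is $g_\xi\in C_0^\infty(\Sigma;\mathbb C)$ with the following property. If $q\in C^1(\overline Q)$ vanishes for $t\le t_1$, and $v\in C^2(\overline Q;\mathbb C)$ satisfies*

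$$
\Box v+qv=0\ \text{ in }Q,\qquad v|_\Sigma=g_\xi,\qquad v(\cdot,0)=v_t(\cdot,0)=0,
$$

*then*

$$
\|v-e_\xi\|_{L^2(D)}\le C|\xi|^{-1}, \tag{4.1}
$$

*where $C$ depends only on $Q$ and $\|q\|_{C^1(\overline Q)}$.*

*Proof.* Put $d=\operatorname{diam}\Omega$, $\omega=\xi/|\xi|$ and $\ell(x)=\omega\cdot x-\min_{y\in\overline\Omega}\omega\cdot y$. Then $0\le\ell\le d$ on $\overline\Omega$. Since $t_1>d$, we can choose $\chi\in C^\infty(\mathbb R)$ equal to $0$ near $(-\infty,0]$ and to $1$ on $[t_1-d,\infty)$. The function

$$
P(x,t)=\chi(t-\ell(x))\,e_\xi(x,t)
$$

depends only on $t-\omega\cdot x$, so $\Box P=0$. For $x\in\overline\Omega$, it vanishes near $t=0$ and equals $e_\xi$ when $t\ge t_1$. Define $g_\xi=\theta(t)P|_\Sigma$, where $\theta$ is smooth, equals $1$ on $[0,t_2]$ and vanishes near $T$.

On $\Omega\times(0,t_2)$, the function $r=v-P$ has zero initial and boundary data, and

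$$
\Box r+qr=-qP=-qe_\xi .
$$

An integration by parts gives, uniformly on $\overline Q$,

$$
\int_0^tqe_\xi\,dt'=\frac1{i|\xi|}\Big(qe_\xi-\int_0^tq_te_\xi\,dt'\Big)=O(|\xi|^{-1}).
$$

Since $r=v-e_\xi$ in $D$, Lemma 3.2 with $T'=t_2$ yields (4.1). ∎

*Proof of Theorem 2.2.* Take $\delta$ so small that Proposition 3.3(b) applies, for both $f_1$ and $f_2$, to all data allowed in the theorem. This gives the solutions $u_j^h$. Assume (2.3).

*Step 1. Linearization at an arbitrary input.*

Fix $h\in E_\delta$. For $g\in\mathcal N_{m+1}$, set

$$
q_j=\partial_sf_j(\cdot,\cdot,u_j^h),\qquad
v_j^g=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}u_j^{h+\varepsilon g}.
$$

Then $q_j\in C^1(\overline Q)$ is supported in $\overline D$. The derivative exists in $E^{m+1}\subset C^2(\overline Q)$, so

$$
\Box v_j^g+q_jv_j^g=0,\qquad v_j^g|_\Sigma=g,\qquad v_j^g(\cdot,0)=\partial_tv_j^g(\cdot,0)=0. \tag{4.2}
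$$

By (4.2) and the derivative of (2.3), the function $v_1^g-v_2^g$ has zero Cauchy data on $\Sigma$, at $t=0$ and at $t=T$. These facts persist for complex $g$ if we put $v_j^g=v_j^{\operatorname{Re}g}+iv_j^{\operatorname{Im}g}$. Green's formula now gives, for every $\eta\in\mathbb R^n$,

$$
\int_D\big(q_1v_1^g-q_2v_2^g\big)\overline{e_\eta}\,dx\,dt
=-\int_Q\Box\big(v_1^g-v_2^g\big)\,\overline{e_\eta}\,dx\,dt=0. \tag{4.3}
$$

*Step 2. The difference of the solutions does not depend on the input.*

Fix a unit vector $\omega$ and $\zeta\in\mathbb R^n$. In (4.3), take $g=g_{\tau\omega}$ and $\eta=\tau\omega+\zeta$, and let $\tau\to\infty$. By (4.1), replacing both $v_j^g$ by $e_{\tau\omega}$ causes an error $O(\tau^{-1})$. Since $|\tau\omega+\zeta|-\tau\to\omega\cdot\zeta$, we have

$$
e_{\tau\omega}\,\overline{e_{\tau\omega+\zeta}}\longrightarrow e^{i(\zeta\cdot x-(\omega\cdot\zeta)t)}\quad\text{uniformly on }D.
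$$

Hence the Fourier transform

$$
(\zeta,\sigma)\longmapsto\int_D(q_1-q_2)\,e^{i(\zeta\cdot x-\sigma t)}\,dx\,dt
$$

vanishes whenever $\sigma=\omega\cdot\zeta$ for some unit vector $\omega$. As $n\ge2$, it vanishes on the open cone $|\sigma|<|\zeta|$. It is real analytic on $\mathbb R^{n+1}$ because $D$ is bounded, so it vanishes identically. Thus $q_1=q_2$.

By (4.2) and Lemma 3.2, $v_1^g=v_2^g$ for every $g$. Since $h$ was arbitrary, all directional derivatives of $h\mapsto u_1^h-u_2^h$ vanish on the convex set $E_\delta$. Therefore

$$
w:=u_1^h-u_2^h\in C^2(\overline Q)
$$

is independent of $h\in E_\delta$.

*Step 3. An identity between the nonlinearities.*

For $z=(x,t)\in Q$ and $s\in\mathbb R$, define

$$
K(z,s)=\Box w(z)+f_1\big(z,s+w(z)\big)-f_2(z,s).
$$

This function is continuous, and real analytic in $s$. Subtracting the equations for $u_1^h$ and $u_2^h$ gives

$$
K\big(z,u_2^h(z)\big)=0\qquad\text{for all }z\in Q,\ h\in E_\delta. \tag{4.4}
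$$

We claim that $K\equiv0$. If $z\notin\overline D$, then $K(z,\cdot)$ is constant, and hence zero by (4.4).

Let $Z$ be the relatively closed set of points $z\in D$ at which $u_2^h(z)$ does not depend on $h$. All the functions $v_2^g$, formed at $h=0$, vanish on $Z$. Since $|e_\xi|=1$, estimate (4.1) bounds the measure of $Z$:

$$
|Z|=\int_Z\big|v_2^{g_\xi}-e_\xi\big|^2\,dx\,dt\le C|\xi|^{-2}\qquad\text{for all }\xi\ne0.
$$

So $|Z|=0$. For $z\in D\setminus Z$, the function $h\mapsto u_2^h(z)$ is continuous and nonconstant on the convex set $E_\delta$, so its range contains an open interval. By (4.4) and analyticity, $K(z,\cdot)=0$ on $\mathbb R$.

We have shown that $K(z,\cdot)=0$ for almost every $z\in Q$. The claim follows by continuity.

*Step 4. The determination of all unknowns.*

Since $f_2(z,0)=0$, the identity $K(z,0)=0$ reads

$$
\Box w+f_1(x,t,w)=0\quad\text{in }Q.
$$

Moreover, $w=0$ on $\Sigma$, and $w=w_t=0$ at $t=T$ by (2.3). The zero function solves the same problem, because $f_1(z,0)=0$. Proposition 3.3(a) gives $w=0$.

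Evaluating $w$ and $w_t$ at $t=0$, we find $\varphi_1=\varphi_2$ and $\psi_1=\psi_2$. The identity $K\equiv0$ becomes $f_1=f_2$ in $Q\times\mathbb R$. ∎

*Proof of Corollary 2.4.* The coefficients $f_j=q_js$ are admissible. The problem is linear, so Proposition 3.3 and scaling give a unique solution for all data in $X$. The two input-output maps are affine in $h$, so (2.3) extends to all $h\in\mathcal N_{m+1}$. For $c>0$ we have

$$
\Lambda_{c\varphi_j,c\psi_j,f_j}(h)=c\,\Lambda_{\varphi_j,\psi_j,f_j}(h/c).
$$

For small $c$, Theorem 2.2 applies to $(c\varphi_j,c\psi_j,f_j)$ and gives the assertion. ∎
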